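\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\title[Products of two commutators of even length]{Products of two commutators of even length: a short proof with four generators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $T^{(n)}$ denote the ideal generated by the commutators of length $n$ in a free associative algebra of countable rank over a field. Deryabina and Krasilnikov proved that, over every field, $T^{(m)}T^{(n)} \nsubseteq T^{(m+n-1)}$ when $m$ and $n$ are even. This note gives a short elementary proof that treats all characteristics together. We write down an integer-valued function on words in four letters that vanishes on $T^{(m+n-1)}$ and equals $1$ on a product of commutators of lengths $m$ and $n$. In particular, the theorem holds already in the free algebra of rank $4$, the least possible rank.
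\end{abstract}

\maketitle

\section{Introduction}

Fix a field $F$ and a countably infinite set $X$, and write $F\langle X\rangle$ for the free unital associative $F$-algebra on $X$. All commutators are left-normed: $[a_1,a_2]=a_1a_2-a_2a_1$ and $[a_1,\dots,a_n]=[[a_1,\dots,a_{n-1}],a_n]$. The commutators of length $n\ge 2$ with entries in $F\langle X\rangle$ generate a two-sided ideal, denoted by $T^{(n)}$.

Latyshev \cite{Latyshev65} and Gupta and Levin \cite{GL83} showed that $T^{(m)}T^{(n)}$ always lies in $T^{(m+n-2)}$. Etingof, Kim and Ma predicted exactly when the index can be raised by one.

\begin{conjecture}[{see \cite[Conjecture 3.6 of the arXiv version]{EKM09}}]
In characteristic $0$, the inclusion $T^{(m)}T^{(n)}\subset T^{(m+n-1)}$ holds precisely when $m$ and $n$ are not both even.
\end{conjecture}

Both halves of the conjecture are now theorems. The first is due to Sharma and Srivastava, and was found again by Bapat and Jordan and by Grishin and Pchelintsev.

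\begin{theorem}[see \cite{BJ13,GP15,SS90}]
If $\operatorname{char}F\ne 2,3$ and the integers $m,n\ge 2$ are not both even, then $T^{(m)}T^{(n)}\subset T^{(m+n-1)}$.
\end{theorem}

The second half was proved by Deryabina and Krasilnikov \cite{DK17} and, in characteristic $\ne 2,3$, independently by Grishin and Pchelintsev \cite{GP15}. We follow \cite{DKseveral,P18} for this history.

\begin{theorem}[{see \cite[Theorem 1.3]{DK17}}]
\label{main1}
For every field $F$ and all even integers $m,n\ge 2$,
\[
T^{(m)}T^{(n)}\nsubseteq T^{(m+n-1)}.
\]
\end{theorem}

Our purpose is to give a simpler proof of Theorem \ref{main1}. Choose four distinct letters $x,y,z,t\in X$, and inside a commutator let ${}_k t$ stand for $k\ge 0$ consecutive entries equal to $t$. We prove the following more precise statement.

\begin{theorem}
\label{main2}
For every field $F$ and all even integers $m,n\ge 2$, there is a linear map $\nu\colon F\langle X\rangle\to F$ such that

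i) $\nu\bigl(T^{(m+n-1)}\bigr)=0$;

ii) $\nu(p)=1$, where $p=[x,{}_{m-1}t]\,[y,{}_{n-2}t,z]$.
\end{theorem}

To find $\nu$, we let $x,y,z$ act by multiplication on the Grassmann ring and on the polynomial ring in three variables. The letter $t$ acts as the parity of the degree on the first ring and as the degree on the second. These actions give two integer-valued functions on words that agree modulo $2$, and $\nu$ is half of their difference. The proof uses no result from the literature.

\bigskip
\noindent
\textbf{Remarks.}
1. The proof in \cite{DK17} rests on an inductive formula for long commutators in a tensor product of two algebras satisfying $[a_1,a_2,a_3]=0$. In characteristic $\ne 2$ the formula is applied to $E\otimes E_{m+n-4}$, where $E$ and $E_r$ are the Grassmann algebras on countably many and on $r$ generators. Characteristic $2$ needs a separate and longer argument with quotients of group algebras. The method is developed further in \cite{DKseveral,Hristova25}. The proof below needs no tensor products, no group algebras and no division into cases by characteristic, and its two actions do not depend on $m$ and $n$.

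2. Some of our ingredients have antecedents. In the example of \cite{DK17}, the elements $e_i\otimes 1$ anticommute with one another and with the pairwise commuting elements $e_j\otimes e_k$. Our Grassmann action keeps this pattern of signs, with the single involution $2t-1$ in place of all the $e_j\otimes e_k$. Formulas (\ref{one}) and (\ref{two}) below are a form of the familiar calculation showing that $M_{1,1}(E)$ is centre-by-metabelian as a Lie algebra (see, for instance, \cite{FS18}). Dangovski \cite[Sections 2 and 5]{Dangovski15} obtained the weaker statement $T^{(m)}T^{(n)}\nsubseteq T^{(m+n)}$ by applying the Leibniz rule in the lowest degree, and also by evaluating commutators with a repeated letter on $2\times 2$ matrices. We likewise work in the lowest degree and repeat a letter.

\section{Proofs of Theorems \ref{main1} and \ref{main2}}

Put $N=m+n$ and call the letters $x,y,z$ \emph{odd}. Let $W$ be the set of words of length $N$ that contain each odd letter once and the letter $t$ exactly $N-3$ times. The polynomial $p$ is an integer combination of these words.

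The ideal $T^{(N-1)}$ is spanned by the polynomials
\[
w_0\,[w_1,\dots,w_{N-1}]\,w_N,
\]
where the $w_i$ are words and $w_1,\dots,w_{N-1}$ are nonempty. Let $S$ be the set of those for which $w_0w_1\cdots w_N\in W$, regarded as polynomials over $\mathbb Z$. The elements of $S$ involve only words from $W$, and the other spanning polynomials involve no word from $W$. Since $N$ letters must fill $N-1$ entries, every element of $S$ is of one of two types:

\smallskip
(a) $ac$ or $ca$, where $a$ is a letter and $c$ is a commutator of $N-1$ letters;

(b) a commutator in which one entry is a word of length $2$ and the other entries are letters.
\smallskip

The two lemmas below evaluate these polynomials under two sets of relations.

\begin{lemma}
\label{grassmann}
Suppose that a unital ring is generated by elements $x,y,z,t$ satisfying
\[
t^2=t,\qquad uv=-vu,\qquad tu=u(1-t)\qquad \bigl(u,v\in\{x,y,z\}\bigr).
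\]
Then in this ring all elements of $S$ vanish, and $p=2xyz(2t-1)$.
\end{lemma}

\begin{proof}
A product $uv$ of two odd letters commutes with all four generators, so it is central. For $f,g\in\mathbb Z[t]$ we have $f(t)u=uf(1-t)$, and therefore
\begin{align}
[uf(t),g(t)]&=uf(t)\bigl(g(t)-g(1-t)\bigr), \label{one}\\
[uf(t),vg(t)]&=uv\bigl(f(1-t)g(t)+f(t)g(1-t)\bigr)
=\bigl(f(1)g(0)+f(0)g(1)\bigr)uv. \label{two}
\end{align}
The last equality holds because $t^2=t$ and the polynomial multiplying $uv$ takes the same value at $0$ and at $1$. In particular,
\begin{equation}
\label{three}
[u,{}_kt]=u(2t-1)^k,\qquad [u,{}_kt,v]=\bigl(1+(-1)^k\bigr)uv .
\end{equation}
As $(2t-1)^2=1$ and $m,n$ are even, this gives $p=x(2t-1)\cdot 2yz=2xyz(2t-1)$.

Now take a commutator whose entries are words with at most one odd letter each, so that every entry equals $g(t)$ or $ug(t)$ for some $g$ and $u$. By (\ref{one}), an initial segment of the commutator with exactly one odd letter $u$ has the form $uf(t)$. By (\ref{two}), the shortest initial segment with two odd letters is central. Hence
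\begin{equation}
\label{star}
\text{such a commutator is $0$ if two odd letters occur before its last entry.}
\end{equation}

Consider an element of type (b). If its entry of length $2$ consists of two odd letters, that entry is central and the commutator is $0$. Otherwise $x,y,z$ lie in three different entries, and (\ref{star}) applies.

For an element of type (a), the commutator $c$ contains at least two odd letters. By (\ref{star}) we may assume that it contains exactly two, $u$ and $v$, with $v$ in the last place. If $c$ begins with $t,t$, it is $0$. If not, then $c=\pm[u,{}_{N-3}t,v]$, which is $0$ by (\ref{three}) because $N-3$ is odd.
\end{proof}

\begin{lemma}
\label{polynomial}
Suppose that elements $x,y,z,t$ of a ring satisfy
\[
uv=vu,\qquad [t,u]=u\qquad \bigl(u,v\in\{x,y,z\}\bigr).
\]
Then in this ring $p$ and all elements of $S$ vanish.
\end{lemma}

\begin{proof}
Count a single letter as a commutator of length $1$. A commutator of letters with exactly one odd entry $u$ is an integer multiple of $u$. So a commutator of letters with two or more odd entries is $0$. It follows that $c_1c_2=0$ whenever $c_1$ and $c_2$ are commutators of letters that contain $x,y,z$ between them.

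The polynomial $p$ and the elements of type (a) are such products. Each element of type (b) is a sum of such products, by the Leibniz rules
\[
[c,ab]=[c,a]b+a[c,b],\qquad [c_1c_2,a]=[c_1,a]c_2+c_1[c_2,a]. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\Lambda$ be the Grassmann ring and $P$ the commutative polynomial ring over $\mathbb Z$, each on generators $e_1,e_2,e_3$. On both rings let $x,y,z$ act as left multiplication by $e_1,e_2,e_3$, respectively. Let $t$ multiply the homogeneous component of degree $d$ by $(d \bmod 2)\in\{0,1\}$ in $\Lambda$, and by $d$ in $P$. Since $x,y,z$ raise the degree by $1$, the operators on $\Lambda$ satisfy the relations of Lemma \ref{grassmann}, and the operators on $P$ satisfy those of Lemma \ref{polynomial}.

An integer combination $h$ of words from $W$ sends $1\in\Lambda$ to $\lambda(h)e_1e_2e_3$ and $1\in P$ to $\mu(h)e_1e_2e_3$, where the integers $\lambda(h)$ and $\mu(h)$ depend linearly on $h$. As $t$ annihilates $1$, the lemmas give
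\[
\lambda(S)=\mu(S)=0,\qquad \lambda(p)=-2,\qquad \mu(p)=0 .
\]
If $w=t^{i}u_1t^{j}u_2t^{k}u_3t^{\ell}\in W$, where $u_1,u_2,u_3$ is a permutation of $x,y,z$ of sign $\varepsilon$, then
\[
\lambda(w)=\varepsilon\, 1^i\,0^j\,1^k\,0^{\ell},\qquad \mu(w)=3^i\,2^j\,1^k\,0^{\ell}\qquad (\text{with } 0^0=1).
\]
These two numbers have the same parity. Thus $\nu=(\mu-\lambda)/2$ takes integer values, vanishes on $S$, and has $\nu(p)=1$.

Read the integers $\nu(w)$ $(w\in W)$ in $F$, put $\nu(w)=0$ for all other words, and extend linearly to $F\langle X\rangle$. The resulting map vanishes on every polynomial in our spanning set of $T^{(N-1)}$ and sends $p$ to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The two factors of $p$ are commutators of lengths $m$ and $n$, so $p\in T^{(m)}T^{(n)}$. By Theorem \ref{main2}, $p\notin T^{(m+n-1)}$.
\end{proof}

\bigskip
\noindent
\textbf{Remarks.}
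1. The algebra $A=F\langle X\rangle/T^{(m+n-1)}$ is Lie nilpotent of class at most $m+n-2$, and the image of $p$ in $A$ is a nonzero product of commutators of lengths $m$ and $n$. This recovers \cite[Theorem 1.4]{DK17}.

2. Since $\nu$ is defined over $\mathbb Z$, the proof works unchanged when $F$ is any nonzero commutative unital ring. If $2$ is invertible in $F$, one can omit Lemma \ref{polynomial} and the ring $P$, and take $\nu=-\lambda/2$.

3. The argument of \cite{DK17} is given for free algebras of rank at least $m+n$. Our polynomial $p$ involves four letters, so Theorem \ref{main1} holds in every free algebra of rank at least $4$. The rank cannot be lowered: Pchelintsev \cite{P19} proved that $T^{(m)}T^{(n)}\subset T^{(m+n-1)}$ for all $m,n\ge 2$ in the free algebra of rank $3$ over any commutative unital ring.

\begin{thebibliography}{99}

\bibitem{BJ13}
A. Bapat, D. Jordan, Lower central series of free algebras in symmetric tensor categories, \textit{J. Algebra} \textbf{373} (2013) 299--311. arXiv:1001.1375.

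\bibitem{Dangovski15}
R.R. Dangovski, On the maximal containments of lower central series ideals, arXiv:1509.08030.

\bibitem{DK17}
G. Deryabina, A. Krasilnikov, Products of commutators in a Lie nilpotent associative algebra, \textit{J. Algebra} \textbf{469} (2017) 84--95. arXiv:1509.08890.

\bibitem{DKseveral}
G. Deryabina, A. Krasilnikov, Products of several commutators in a Lie nilpotent associative algebra, arXiv:1610.03136.

\bibitem{EKM09}
P. Etingof, J. Kim, X. Ma, On universal Lie nilpotent associative algebras, \textit{J. Algebra} \textbf{321} (2009) 697--703. arXiv:0805.1909.

\bibitem{FS18}
O. Finogenova, I. Sviridova, Polynomial identities of the adjoint Lie algebra of $M_{1,1}$, arXiv:1806.00262.

\bibitem{GP15}
A.V. Grishin, S.V. Pchelintsev, On centres of relatively free associative algebras with a Lie nilpotency identity, \textit{Sb. Math.} \textbf{206} (2015) 1610--1627.

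\bibitem{GL83}
N. Gupta, F. Levin, On the Lie ideals of a ring, \textit{J. Algebra} \textbf{81} (1983) 225--231.

\bibitem{Hristova25}
E. Hristova, Tensor products of Lie nilpotent associative algebras and applications to codimension sequences, arXiv:2512.19610.

\bibitem{Latyshev65}
V.N. Latyshev, On the finiteness of the number of generators of a T-ideal with an element $[x_1,x_2,x_3,x_4]$, \textit{Sibirsk. Mat. Zh.} \textbf{6} (1965) 1432--1434 (in Russian).

\bibitem{P18}
S.V. Pchelintsev, Relatively free associative algebras of ranks 2 and 3 with Lie nilpotency identity and systems of generators for some T-spaces, arXiv:1801.07771 (in Russian).

\bibitem{P19}
S.V. Pchelintsev, Relatively free associative Lie nilpotent algebras of rank $3$, \textit{Sib. \`Elektron. Mat. Izv.} \textbf{16} (2019) 1937--1946.

\bibitem{SS90}
R.K. Sharma, J.B. Srivastava, Lie ideals in group rings, \textit{J. Pure Appl. Algebra} \textbf{63} (1990) 67--80.

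\end{thebibliography}

\end{document}
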